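\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pOm}{\partial\Omega}
\newcommand{\Ov}{\overline{\Omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\noindent\textbf{\Large Optimal Hardy inequalities for general elliptic operators:\\ necessary and sufficient conditions}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
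Let $1<p<\infty$. A positive function $E$ with $-\dv(|\nabla E|_A^{p-2}A\nabla E)=\mu\ge0$ in $\Om$ generates the Hardy inequality
\[
\int_\Om|\nabla u|_A^p\,dx\ge\Big(\frac{p-1}{p}\Big)^p\int_\Om\frac{|\nabla E|_A^p}{E^p}|u|^p\,dx .
\]
Cowan and later authors gave sufficient conditions for the constant to be optimal. We determine all $E$ for which it is. On a bounded $C^2$ domain with $C^1$ coefficients, the constant can be increased if and only if $\log E$ has bounded lower oscillation with respect to $\mu$ and $E/\dist(\cdot,\pOm)$ grows at a uniform power rate towards every boundary point. Nothing is assumed about the mass or support of $\mu$, or about the boundary values of $E$. On an arbitrary domain with measurable coefficients, the constant is optimal if and only if an isocapacitary inequality for $\log E$ is sharp.

For $p=2$ and smooth data, the boundary condition becomes a dimension bound for the Riesz--Martin measure of $E$. In this case we also show that Cowan's inequality with the extra term $\frac12\int u^2E^{-1}d\mu$ can be improved if and only if $h^2/E$ is integrable for some positive solution $h$ of $\dv(A\nabla h)=0$.
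\end{abstract}

\section{Introduction}

Let $\Om$ be a domain in $\IR^n$, $n\ge2$, and put $\delta(x):=\dist(x,\pOm)$. The two classical Hardy inequalities are
\[
\int_\Om|\nabla u|^2dx\ge\Big(\frac{n-2}{2}\Big)^2\int_\Om\frac{u^2}{|x|^2}dx,\qquad
\int_\Om|\nabla u|^2dx\ge\frac14\int_\Om\frac{u^2}{\delta^2}dx,\qquad u\in H_0^1(\Om),
\]
where $n\ge3$ in the first and $\Om$ is convex in the second. They have a common generalization. Let $A(x)$ be a symmetric, bounded, uniformly positive definite matrix, let $1<p<\infty$, and write
\[
|\xi|_A^2:=A\xi\cdot\xi,\qquad \cA(\xi):=|\xi|_A^{p-2}A\xi,\qquad \cL_{A,p}(E):=-\dv\cA(\nabla E),\qquad\gamma:=\frac{p-1}{p}.
\]
If $E>0$ and $\cL_{A,p}(E)=\mu\ge0$, then for $u\in W_0^{1,p}(\Om)$
\begin{equation}\label{hardy}
\int_\Om|\nabla u|_A^p\,dx\ge\gamma^p\int_\Om\frac{|\nabla E|_A^p}{E^p}|u|^p\,dx,
\end{equation}
and in fact
\begin{equation}\label{extra}
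\int_\Om|\nabla u|_A^p\,dx\ge\gamma^p\int_\Om\frac{|\nabla E|_A^p}{E^p}|u|^p\,dx+\gamma^{p-1}\int_\Om\frac{|u|^p}{E^{p-1}}\,d\mu .
\end{equation}
We call a constant \emph{optimal} if it cannot be increased.

Adimurthi and Sekar [AS] obtained (\ref{hardy}) for fundamental solutions and asked whether $\gamma^p$ is optimal. The main theorem of Cowan [C, Theorem 2.1] concerns $p=2$, with smooth coefficients on a smooth bounded domain. It says that $\frac14$ is optimal in three cases:
\begin{itemize}
\item $\mu$ is finite and $E\in H_0^1(\Om)$. Here the constant $\frac12$ in (\ref{extra}) is optimal as well.
\item $\mu\ne0$ is supported on a compact set of box dimension less than $n-2$, on which $E=\infty$.
\item $E\in C^\infty(\Ov)$ vanishes on an open piece of $\pOm$.
\end{itemize}
Cowan also proved versions of the first two cases for $p\ne2$. He observed that $\frac14$ is not optimal for $E=\delta^t$, $\frac12<t<1$, on a convex domain.

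Since then D'Ambrosio and Dipierro [DD] have studied (\ref{hardy}) and its constant on manifolds. Devyver, Fraas and Pinchover [DFP] showed, on general domains, that a Green function vanishing at infinity gives an inequality to which no nonnegative term can be added. This was extended to $p\ne2$ in [DP], [V], [H]. Das, Keller and Pinchover [DKP] proved the same for (\ref{extra}) when $E$ is a Green potential vanishing at infinity and $\mu$ has a density in $L^1\cap L^q_{loc}$, $q>n$. On graphs, Hake, Keller and Pogorzelski [HKP] treat all potentials of finite mass, and they point out that their condition is not necessary. In another direction, Byeon and Takahashi [BT] obtained optimality for $p=n$ and $E=\log(R/|x|)$ by concentrating at one boundary point, as was done for the distance function in [MMP].

These are all sufficient conditions, and as far as we know the class of all $E$ for which (\ref{hardy}) is optimal has not been described. We describe it here for every $p$. In the setting of Cowan's theorem we also find all $E$ for which (\ref{extra}) can be improved.

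\subsection{Outline and approach}

We allow every positive supersolution.

\begin{dfn}
A weight on $\Om$ is a nonconstant $\cA$-superharmonic function $E:\Om\to(0,\infty]$. This means that $E$ is finite a.e., each $\min(E,k)$ is a weak supersolution in $W^{1,p}_{loc}(\Om)$, and $E(x)=\operatorname*{ess\,lim\,inf}_{y\to x}E(y)$ for every $x$.
\end{dfn}

The measure $\mu=\cL_{A,p}(E)$ may be zero or have infinite mass. We denote by $C(E)\ge\gamma^p$ the best constant in (\ref{hardy}).

To see what to expect, take $p=2$ and $u=\sqrt E\,v$. The starting point of [C] is the identity
\[
\int_\Om|\nabla u|_A^2dx-\frac14\int_\Om\frac{|\nabla E|_A^2}{E}v^2dx=\int_\Om E|\nabla v|_A^2dx+\frac12\int_\Om v^2d\mu .
\]
Suppose $v$ depends only on $s=-\log E$, and let $\Phi(s)$ be the flux of $E$ through the level set. The second and third integrals become $\int v^2\Phi\,ds$ and $\int (v')^2\Phi\,ds$. So one expects $C(E)>\frac14$ when the flux grows exponentially in $s$. But $\Phi$ may be infinite, and a minimizing sequence may use only a small part of each level set. The correct local forms of this growth turn out to be the following two conditions.

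For a ball $B\subset\Om$ and for $\xi\in\pOm$ put
\[
m_B:=\inf_BE,\qquad \Om(\xi,r):=\Om\cap B(\xi,r),\qquad\lambda(\xi,r):=\inf_{\Om(\xi,r)}\frac E\delta .
\]

\noindent\textbf{Condition (I):} There is $C$ such that
\[
\int_B\log\frac{E}{m_B}\,d\mu\le C\mu(2B)\qquad\mbox{for every ball $B$ with }4B\subset\Om .
\]

\noindent\textbf{Condition (B):} There are $c,\alpha>0$ such that
\[
\lambda(\xi,s)\ge c\Big(\frac rs\Big)^\alpha\lambda(\xi,r)\qquad\mbox{for all }\xi\in\pOm,\quad 0<s<r\le\diam\Om .
\]

Condition (I) is a version, relative to $\mu$, of the bounded lower oscillation of Coifman and Rochberg [CR]. Our results are as follows.
\begin{itemize}
\item On a bounded $C^2$ domain with $A\in C^1(\Ov)$, the constant $\gamma^p$ is optimal if and only if (I) or (B) fails. On $\IR^n$ it is optimal if and only if (I) fails (theorem \ref{main}).
\item On any domain, $\gamma^p$ is optimal if and only if the inequality $(p-1)\int_K|\nabla\log E|_A^p\,dx\le\capa(K)$ is sharp (theorem \ref{general}).
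\item For $p=2$, (B) says that the Riesz--Martin measure of $E$ has upper regularity dimension less than $n$ along $\pOm$ (theorem \ref{dimension}).
\item For $p=2$, (\ref{extra}) can be improved if and only if $\int_\Om h^2/E\,dx<\infty$ for some positive solution $h$ (theorem \ref{improve}).
\end{itemize}

The main step is to show that (I) and (B) together force $C(E)>\gamma^p$. For this we take a Whitney decomposition of every superlevel set $\{E>t\}$. Condition (I) controls the balls that lie deep inside $\Om$. The other balls produce a boundary term, which is controlled by (B).

\subsection{Examples}

In these examples $\Om$ is bounded, and $\pOm$ and $A$ are smooth.

\begin{enumerate}
\item\textbf{One boundary zero is enough:} Condition (B) forces $E\ge c\delta^{1-\alpha}$. So $\gamma^p$ is optimal as soon as $E\le C\delta$ along one sequence tending to $\pOm$. On the other hand (I) and (B) both hold if $\log E$ is bounded. Hence for $E\in C^{0,1}(\Ov)$ the constant is optimal if and only if $E$ vanishes somewhere on $\pOm$.

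\item\textbf{Interior singularities:} The constant is optimal whenever $\log E\notin L^1_{loc}(\mu)$. This holds if $\mu(\{E=\infty\})>0$, whatever the support of $\mu$ may be. It can also hold for absolutely continuous $\mu$. For instance $E=|x|^{2-n}/\log\frac1{|x|}$, $n\ge3$, has $-\Delta E\asymp|x|^{-n}\log^{-2}\frac1{|x|}$ near $0$.

\item\textbf{Harmonic weights:} Let $p=2$, $A=I$, and let $E$ be the Poisson integral of $|z-\xi_0|^a$ in a ball, where $\xi_0\in\pOm$ and $a>0$. By theorem \ref{dimension}, $\frac14$ is optimal if and only if $a\ge1$.

\item\textbf{Vanishing almost everywhere is not enough:} Divide the unit circle repeatedly into thirds, and share the mass at each step in the proportions $q,1-2q,q$, where $0<q<\frac12$ and $q\ne\frac13$. The resulting measure is singular, so its Poisson integral $E$ has boundary values $0$ a.e. Adjacent arcs of one generation have comparable mass. Hence (\ref{dim}) holds exactly when $\min(q,1-2q)>3^{-2}$, and $C(E)>\frac14$ if and only if $\frac19<q<\frac49$.

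\item\textbf{Infinite mass:} Let $p=2$, $A=I$ and $E=\delta\log^a(R/\delta)$ in a ball, with $a>0$ and $R$ large. Then $\mu(\Om)=\infty$, and yet $\frac14$ is optimal for every $a$. By theorem \ref{improve} and corollary \ref{cor}, (\ref{extra}) can be improved if and only if $a>1$.
\end{enumerate}

\section{Main Results}

Unless more is stated, $\Om$ is any domain and $A$ is only measurable. Sobolev functions are taken quasicontinuous, and $\|X\|^p:=\int_\Om|X|_A^p\,dx$ for vector fields $X$. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. Multiplying $E$ by a positive constant changes neither $C(E)$ nor the conditions (I) and (B).

\begin{thm}\label{main}
Let $1<p<\infty$ and let $E$ be a weight on $\Om$.\\
(i)\quad Suppose $\Om$ is bounded with $C^2$ boundary and $A\in C^1(\Ov)$. Then $C(E)>\gamma^p$ if and only if both (I) and (B) hold.\\
(ii)\quad Suppose $\Om=\IR^n$. Then $C(E)>\gamma^p$ if and only if (I) holds.\\
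(iii)\quad On any domain, $C(E)=\gamma^p$ if (I) fails. Whether or not (I) holds, equality in (\ref{hardy}) occurs only for $u=0$.
\end{thm}

We use the following known facts. A weight is quasicontinuous, is locally bounded away from zero, is finite outside a set of capacity zero, and satisfies the comparison principle with subsolutions (see [HKM]). Its gradient is defined as $\lim_k\nabla\min(E,k)$. If $\eta\in C_c^{0,1}(\Om)$, and $h$ is locally Lipschitz on $(0,\infty)$ and constant near $\infty$, then
\begin{equation}\label{test}
\int_\Om\cA(\nabla E)\cdot\nabla\big(\eta\,h(E)\big)\,dx=\int_\Om\eta\,h(E)\,d\mu .
\end{equation}
For $p\le n$ this is proved in [KKT]; for $p>n$ the weight is a continuous weak supersolution and (\ref{test}) is immediate. Finally, if $B$ has radius $r$ and $2B\subset\Om$, then
\begin{equation}\label{harnack}
r^{-p}\int_BE^{p-1}dx+r^{-1}\int_B|\nabla E|^{p-1}dx+\mu(B)\le Cr^{n-p}m_B^{p-1}.
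\end{equation}
This is the weak Harnack inequality together with its usual consequences through the Caccioppoli estimate; see [HKM, Chapters 3 and 7] and [KM]. In particular $m_{B'}\le C_\theta m_B$ for every ball $B'\subset B$ of radius at least $\theta r$.

Put $w:=\log E$. For $u\in W_0^{1,p}(\Om)$ we always write $v:=E^{-\gamma}u$, and we define
\begin{gather*}
H(u):=\|u\nabla w\|^p=\int_\Om|v|^p\frac{|\nabla E|_A^p}{E}dx,\qquad M(u):=\int_\Om|v|^pd\mu,\\
D(u):=\|\nabla u-\gamma u\nabla w\|^p=\int_\Om E^{p-1}|\nabla v|_A^p\,dx .
\end{gather*}
Part (i) of the first lemma is the computation of [C], carried out for general weights.

\begin{lemma}\label{reduce}
(i)\quad We have $w\in W^{1,p}_{loc}(\Om)$. Every $u\in W_0^{1,p}(\Om)$ satisfies (\ref{extra}) and
\begin{equation}\label{identity}
(p-1)H(u)+M(u)=p\int_\Om\cA(u\nabla w)\cdot\nabla u\,dx .
\end{equation}
(ii)\quad If $C(E)>\gamma^p$, then $H\le CD$ on $W_0^{1,p}(\Om)$.\\
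(iii)\quad If $H\le C(D+M)$ on $C_c^\infty(\Om)$, then $C(E)>\gamma^p$.
\end{lemma}

\begin{proof}
(i)\quad Let $u\in C_c^\infty(\Om)$ and use (\ref{test}) with $\eta=|u|^p$ and $h(s)=(s^{1-p}-k^{1-p})_+$. This gives
\[
(p-1)\int_{\{E<k\}}|u\nabla w|_A^p\,dx+\int_\Om|u|^ph(E)\,d\mu=p\int_{\{E<k\}}E^{p-1}h(E)\,\cA(u\nabla w)\cdot\nabla u\,dx .
\]
Since $0\le E^{p-1}h(E)\le1$, H\"older's inequality bounds the first integral by $\gamma^{-p}\|\nabla u\|^p$. Letting $k\to\infty$ we obtain $w\in W^{1,p}_{loc}$ and (\ref{identity}). Young's inequality now gives
\[
\|\nabla u\|^p\ge p\gamma^{p-1}\int_\Om\cA(u\nabla w)\cdot\nabla u\,dx-(p-1)\gamma^pH(u)=\gamma^pH(u)+\gamma^{p-1}M(u),
\]
which is (\ref{extra}). In particular $E^{1-p}\mu$ vanishes on sets of capacity zero, and both statements extend by density.

(ii)\quad By the triangle inequality $D^{1/p}\ge(C(E)^{1/p}-\gamma)H^{1/p}$.

(iii)\quad The norm $\|\cdot\|$ is uniformly convex, and $\|Y\|^{p-1}\|X+Y\|\ge\|Y\|^p+\int\cA(Y)\cdot X\,dx$. Therefore
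\begin{equation}\label{convex}
\|X_k\|\to1,\quad\|Y_k\|\to1,\quad\int_\Om\cA(Y_k)\cdot X_k\,dx\to1\qquad\Longrightarrow\qquad\|X_k-Y_k\|\to0 .
\end{equation}
Suppose $H(u_k)=1$ and $\|\nabla u_k\|\to\gamma$. With $X_k=\nabla u_k/\gamma$ and $Y_k=u_k\nabla w$, (\ref{identity}) reads
\[
1+\frac{M(u_k)}{p-1}=\int_\Om\cA(Y_k)\cdot X_k\,dx\le\|X_k\| .
\]
Hence $M(u_k)\to0$, and $D(u_k)\to0$ by (\ref{convex}). This contradicts the hypothesis.
\end{proof}

The next lemma says that, well above its infimum, $E$ is controlled by the nearby mass of $\mu$ with no additive error. The proof combines the truncation method of [BG] with De Giorgi's iteration, and is close in spirit to [KM].

\begin{lemma}\label{level}
Put $\ep:=\frac{p-1}{n-1}$. There is $L\ge1$ with the following property. If $B$ has radius $r$, $4B\subset\Om$, $t\ge Lm_B$ and $S:=\frac32B\cap\{t<E\le2t\}$, then
\[
\int_S\frac{|\nabla E|^p}{E}dx\le C\mu(2B),\qquad r^{-p}\int_SE^{p-1}dx\le C\Big(\frac{m_B}t\Big)^\ep\mu(2B).
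\]
Here $L$ and $C$ depend only on $n$, $p$ and the ellipticity constants.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$ and $m_B=4/L$, so that $t\ge4$. If $L$ is large, (\ref{harnack}) gives $|2B\cap\{E>1\}|\le\frac12|B|$. Fix $a>\mu(2B)$, and for $j\ge0$ set
\[
B_j:=(\tfrac32+2^{-j-1})B,\qquad f_j:=(E-2+2^{-j})_+,\qquad I_j:=\int_{B_j}|\nabla f_j|^{p-1}dx,\qquad y_j:=a+2^jI_j .
\]
Take a cut-off function $\eta$ supported in $B_j$, with $\eta=1$ on $B_{j+1}$ and $|\nabla\eta|\le C2^j$. Testing (\ref{test}) with $\eta\min(f_j,k)$ gives the first of the estimates
\begin{equation}\label{trunc}
\int_{B_{j+1}}|\nabla\min(f_j,k)|^pdx\le Cky_j,\qquad|B_{j+1}\cap\{f_j>k\}|\le C(k^{1-p}y_j)^{\frac n{n-1}},\qquad k>0.
\end{equation}
The second follows from the first by the Sobolev--Poincar\'e inequality with exponent $\frac{pn}{n-1}$, because $f_j$ vanishes on at least half of $B_{j+1}$.

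Put $q:=\frac1{p(n-1)}$. By (\ref{trunc}) and H\"older's inequality,
\[
\int_{B_{j+1}\cap\{k<f_j\le2k\}}|\nabla E|^{p-1}dx\le Cy_j^{1+q}k^{-(p-1)q}.
\]
We sum this over $k=2^{i-j-1}$, $i\ge0$, to bound $I_{j+1}$. The result is
\[
y_{j+1}\le a+Cb^jy_j^{1+q}
\]
for some $b=b(n,p)>1$.

Suppose that $y_j>2a$ for every $j$. Then $y_{j+1}\le2Cb^jy_j^{1+q}$, and $y_0\le2I_0\le CL^{1-p}$ by (\ref{harnack}). If $L$ is large enough, independently of $a$, induction gives $y_j\le b^{-j/q}y_0\to0$. This is impossible since $a>0$.

So $y_j\le2a$ for some $j$. As $S\subset B_{j+1}\cap\{t/2<f_j\le2t\}$, (\ref{trunc}) yields
\[
\int_S|\nabla E|^pdx\le Cta,\qquad t^{p-1}|S|\le Ca\,(at^{1-p})^{\frac1{n-1}}.
\]
Now let $a\searrow\mu(2B)$ and use $\mu(2B)\le Cm_B^{p-1}$.
\end{proof}

\begin{lemma}\label{necI}
If $C(E)>\gamma^p$, then (I) holds and $E^\gamma\in W^{1,p}_{loc}(\Om)$.
\end{lemma}

\begin{proof}
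Let $4B\subset\Om$ and scale so that $r=1$ and $m_B=1$. On each layer $S$ of lemma \ref{level}, H\"older's inequality gives $\int_S|\nabla E|^{p-1}dx\le Ct^{-\ep/p}\mu(2B)$. Summing over $t=2^iL$ we obtain
\begin{equation}\label{tail}
\int_{\frac32B\cap\{E>L\}}\big(E^{p-1}+|\nabla E|^{p-1}\log E\big)dx\le C\mu(2B).
\end{equation}
Let $\eta\in C_c^\infty(\frac32B)$ be a cut-off function equal to $1$ on $B$, and let $T>2L$. Let $\varphi$ be $1$ on $[2L,T]$, $0$ outside $(L,2T)$, and linear on the two remaining intervals. Then $u:=E^\gamma\eta\varphi(E)\in W_0^{1,p}(\Om)$. By (\ref{tail}), and lemma \ref{level} with $t=L$ and $t=T$, we have $D(u)\le C\mu(2B)$. Lemma \ref{reduce} (ii) then gives
\[
\int_{\{2L<E<T\}}\eta^p\frac{|\nabla E|_A^p}{E}dx\le H(u)\le C\mu(2B),
\]
with $C$ independent of $T$. This shows that $E^\gamma\in W^{1,p}_{loc}$.

Next use (\ref{test}) with $\eta^p$ and $h(s)=\log_+\frac{\min(s,T)}{2L}$. By the last estimate and (\ref{tail}), $\int_Bh(E)\,d\mu\le C\mu(2B)$. Letting $T\to\infty$ and adding $\mu(B)\log(2L)$ gives (I).
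\end{proof}

We now turn to the converse, which holds up to a boundary term. For $\Om\ne\IR^n$ define
\[
m(x):=\inf_{B(x,\delta(x)/2)}E,\qquad Z(u):=\int_\Om\frac{m^{p-1}}{\delta^p}|v|^pdx .
\]
For $\Om=\IR^n$ put $Z:=0$.

\begin{lemma}\label{sufI}
If (I) holds, then $H\le C(D+M+Z)$ on $C_c^\infty(\Om)$.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\Om)$. Then $v\in W^{1,p}(\Om)$ is bounded and has compact support. Write $r_B$ for the radius of a ball $B$, and $v_B$ for the Lebesgue mean of $v$ over $B$. If $4B\subset\Om$, apply (\ref{extra}) to $\eta(v-v_B)$ and to $\eta$, where $\eta$ is a cut-off function for $B$ in $2B$. With Poincar\'e's inequality this gives
\begin{equation}\label{local}
\int_B|v-v_B|^p\big(|\nabla w|^pdx+E^{1-p}d\mu\big)\le C\int_{2B}|\nabla v|^pdx,\qquad\int_B|\nabla w|^pdx\le Cr_B^{n-p}.
\end{equation}

\emph{Step 1: the covering.} Fix $t>0$ and consider the open set $O:=\{x\in\Om:E(x)>t\}$. Assume for now that $O\ne\IR^n$, and put $d:=\dist(\cdot,\IR^n\setminus O)$. By Whitney's lemma, $O$ is the union of a family of balls $B=B(x,d(x)/8)$ such that the balls $5B$ have bounded overlap. If a ball $B'$ of the family meets $2B$, then $\frac23r_B\le r_{B'}\le\frac{10}7r_B$ and $B'\subset5B$.

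Let $\mathcal S$ consist of the balls of the family with $32B\subset\Om$. For such a ball $16B$ contains a point of $\Om\setminus O$, so $m_{16B}\le t$. By (\ref{harnack}) there is a constant $L_0\ge1$ such that
\begin{equation}\label{neigh}
m_{B'}\le L_0t\qquad\mbox{whenever $B\in\mathcal S$ and $B'$ is a ball of the family meeting $2B$.}
\end{equation}
Put $L_1:=LL_0$ and $S_t:=\{L_1t<E\le2L_1t\}$. Let $\mathcal T$ consist of the balls of the family that are not in $\mathcal S$ and satisfy $m_B\le2L_1t$. Then $\mathcal S\cup\mathcal T$ covers $S_t$, and by (\ref{neigh}) it also covers $2B$ for each $B\in\mathcal S$. Define
\[
\Sigma:=\sum_{B\in\mathcal S}|v_B|^p\mu(2B),\qquad R_t:=t^{p-1}\int_O|\nabla v|^pdx+\sum_{B\in\mathcal T}\frac{t^{p-1}}{r_B^p}\int_B|v|^pdx .
\]
If $y\in B\cap\supp v$, then $2B\subset B(y,d(y)/2)$. So the balls $2B$ that contribute to $\Sigma$ lie in one compact subset of $\Om$, and $\Sigma<\infty$.

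\emph{Step 2: one layer.} On $S_t$ we have $|\nabla E|^p/E\le Ct^{p-1}|\nabla w|^p$. On each ball write $v=(v-v_B)+v_B$, and estimate the first part by (\ref{local}). For the constant part use lemma \ref{level} at the level $L_1t\ge Lm_B$ if $B\in\mathcal S$, and the second estimate in (\ref{local}) if $B\in\mathcal T$. This gives
\begin{equation}\label{layer}
\int_{S_t}|v|^p\frac{|\nabla E|^p}{E}dx\le C(\Sigma+R_t).
\end{equation}

\emph{Step 3: the estimate of $\Sigma$.} Let $B\in\mathcal S$ and let $B'$ meet $2B$. By (\ref{neigh}) and (\ref{harnack}), $\mu(B')\le Ct^{p-1}r_B^{n-p}$. Poincar\'e's inequality then gives
\[
|v_B|^p\mu(B')\le C|v_{B'}|^p\mu(B')+Ct^{p-1}\int_{5B}|\nabla v|^pdx .
\]
Each ball occurs in a bounded number of such pairs. If $B'\in\mathcal T$, then $|v_{B'}|^p\mu(B')$ is bounded by a multiple of the corresponding term of $R_t$. Hence
\begin{equation}\label{sigma}
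\Sigma\le C\sum_{B\in\mathcal S}|v_B|^p\mu(B)+CR_t .
\end{equation}
Let $N>L_0$ and $B\in\mathcal S$. Since $m_B\le L_0t$, condition (I) gives
\[
\mu(B\cap\{E>Nt\})\le\frac{C\mu(2B)}{\log(N/L_0)} .
\]
On the rest of $B$, (\ref{local}) gives
\[
|v_B|^p\mu(B\cap\{E\le Nt\})\le C\int_{B\cap\{E\le Nt\}}|v|^pd\mu+C(Nt)^{p-1}\int_{2B}|\nabla v|^pdx .
\]
Insert these two bounds into (\ref{sigma}). The first contributes $C\Sigma/\log(N/L_0)$, which we absorb into the left side by fixing a large $N$ independent of $t$ and $u$. Together with (\ref{layer}) we get
\begin{equation}\label{onelevel}
\int_{S_t}|v|^p\frac{|\nabla E|^p}{E}dx\le C\int_{\{t<E\le Nt\}}|v|^pd\mu+CR_t .
\end{equation}
If $O=\IR^n$, then (\ref{onelevel}) with $\mathcal T=\emptyset$ follows directly from (\ref{hardy}) applied to $v$.

\emph{Step 4: summation.} Sum (\ref{onelevel}) over $t=2^k$, $k\in\mathbb Z$. The sets $S_t$ partition $\{E<\infty\}$. The $\mu$-integrals add up to at most $CM(u)$. Since $\sum_{t<E(x)}t^{p-1}\le CE(x)^{p-1}$, the gradient terms add up to at most $CD(u)$.

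Finally, if $x\in B\in\mathcal T$, then $7r_B\le\delta(x)\le33r_B$, so $B\subset B(x,\delta(x)/2)$. By (\ref{harnack}), $m(x)\asymp m_B\asymp t$. For a given $x$ this allows only a bounded number of values of $t$. So the remaining terms add up to at most $CZ(u)$.
\end{proof}

Our last lemma is a form of Hopf's lemma for $E$ and for $E-\delta$. The difference need not be a supersolution, so we build $\delta$ into the barrier. Let $\nu$ denote the inner unit normal.

\begin{lemma}\label{hopf}
Let $\Om$ and $A$ be as in theorem \ref{main} (i), and let $\ell\in\{0,1\}$ and $0<\theta<1$. There are $c,r_1>0$, independent of $E$, with the following property. Suppose $\xi\in\pOm$, $r\le r_1$, $E\ge\ell\delta$ in $\Om(\xi,4r)$, and $E\ge\ell\delta+\theta r$ on some ball $B(y_0,\theta r)\subset\Om(\xi,2r)$. Then $E\ge(\ell+c)\delta$ in $\Om(\xi,r)$.
\end{lemma}

\begin{proof}
Let $0<\vartheta<1$ and $B(y,s)\subset\Om(\xi,4r)$. We claim that, for $r$ small in terms of $\vartheta$,
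\begin{equation}\label{step}
E-\ell\delta\ge\vartheta s\ \mbox{ on }\overline{B(y,\vartheta s)}\quad\Longrightarrow\quad E-\ell\delta\ge c(\vartheta)(s-|x-y|)\ \mbox{ on }B(y,s).
\end{equation}
If $b$ is a $C^2$ function with $\nabla b\ne0$, then
\[
\dv\cA(\nabla b)=|\nabla b|_A^{p-2}\big(\tr(aD^2b)+O(|\nabla b|)\big),\qquad a:=A+(p-2)\frac{A\nabla b\otimes A\nabla b}{|\nabla b|_A^2}.
\]
The matrices $a$ are bounded and uniformly positive definite. Fix $k\ge1$ so large that $\psi(z):=|z|^{-k}-1$ satisfies $\tr(aD^2\psi)\ge1$ on $0<|z|\le1$ for all such $a$. Then fix $\ep_0>0$ with $\ep_0\psi\le\vartheta$ and $\ep_0|\nabla\psi|\le\frac12$ on $\vartheta\le|z|\le1$.

On the annulus $\vartheta s<|x-y|<s$ put $b:=\ell\delta+\ep_0s\,\psi((x-y)/s)$. Near $\pOm$ the function $\delta$ is $C^2$ with bounded Hessian and $|\nabla\delta|=1$. Hence $0<|\nabla b|\le2$, and for small $r$
\[
\dv\cA(\nabla b)\ge|\nabla b|_A^{p-2}(\ep_0/s-C)\ge0 .
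\]
Since $b\le E$ at the boundary of the annulus, comparison gives $b\le E$ inside. As $\psi(z)\ge1-|z|$, (\ref{step}) follows.

Now let $x\in\Om(\xi,r)$, let $\xi'$ be its nearest boundary point, and put $y:=\xi'+r\nu(\xi')$. The segment $[y_0,y]$ lies in $B(\xi,2r)$, and along it the signed distance to $\pOm$ is at least $\theta r-Cr^2\ge\theta r/2$. Apply (\ref{step}) successively to balls of radius $\theta r/2$ centered on this segment, with consecutive centers at most $\theta r/4$ apart. At most $2+16/\theta$ balls are needed. Then apply it once more to $B(y,r)\subset\Om(\xi,3r)$. Since $r-|x-y|=\delta(x)$, the lemma follows.
\end{proof}

\noindent\textbf{Proof of theorem \ref{main}:}
(ii)\quad This follows from lemmas \ref{necI}, \ref{sufI} and \ref{reduce} (iii).

(iii)\quad The first statement is lemma \ref{necI}. Suppose $u\ne0$ gives equality in (\ref{hardy}). The proof of lemma \ref{reduce} (iii), applied to a constant sequence, gives $D(u)=0$. So we may assume $u=E^\gamma$. Putting $\min(u,k)$ into (\ref{identity}) and cancelling the integrals over $\{u<k\}$, we find that $\nabla w=0$ a.e.\ on $\{u\ge k\}$. As $k>0$ is arbitrary, $E$ is constant, a contradiction.

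(i)\quad Fix $r_0>0$ small, so that $(\xi,s)\mapsto\xi+s\nu(\xi)$ gives $C^1$ coordinates on $\{\delta<2r_0\}$ and $U:=\{x\in\Om:\delta(x)>r_0/2\}$ is a connected $C^2$ domain. After decreasing $r_0$ we have
\begin{equation}\label{lambda}
\lambda(\xi,r)\asymp\frac{m(\xi+r\nu(\xi))}{r},\qquad\xi\in\pOm,\quad0<r\le r_0 .
\end{equation}
The lower bound is lemma \ref{hopf} with $\ell=0$ and $\theta=\frac12$, applied to a multiple of $E$. The upper bound follows from (\ref{harnack}), since $B(\xi+\frac34r\nu,\frac r4)$ lies in both $\Om(\xi,r)$ and $B(\xi+r\nu,\frac r2)$.

\emph{Sufficiency.} Assume (I) and (B). By lemmas \ref{sufI} and \ref{reduce} (iii) it is enough to show that $Z\le CD$ on $C_c^\infty(\Om)$. For $\xi\in\pOm$ put
\[
\omega(s):=m(\xi+s\nu),\qquad\phi(s):=v(\xi+s\nu),\qquad f:=\omega^\gamma|\phi'| .
\]
For a.e.\ $\xi$ the function $\phi$ is absolutely continuous and vanishes near $0$. By (B) and (\ref{lambda}), $\omega(r)\le C(r/s)^{1-\alpha}\omega(s)$ for $s<r\le r_0$. Hence
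\[
\frac{\omega(r)^\gamma|\phi(r)|}{r}\le C\int_0^1\tau^{-(1-\alpha)\gamma}f(\tau r)\,d\tau .
\]
By Minkowski's inequality the $L^p(0,r_0)$ norm of the right side is at most $C\|f\|_{L^p(0,r_0)}\int_0^1\tau^{\alpha\gamma-1}d\tau$. Take $p$-th powers, integrate in $\xi$ and use $m\le E$. This bounds the part of $Z(u)$ over $\{\delta<r_0\}$ by $CD(u)$.

On $U$ the functions $m$ and $\delta$ are bounded above and away from zero. So the rest of $Z(u)$ is handled by Poincar\'e's inequality in the form
\[
\int_U|v|^pdx\le C\int_U|\nabla v|^pdx+C\int_{U\cap\{\delta<r_0\}}|v|^pdx .
\]

\emph{Necessity.} Assume $C(E)>\gamma^p$. By lemma \ref{necI} only (B) remains to be proved. Let $\xi\in\pOm$ and $4r\le r_0$. Normalize $E$ so that $\lambda(\xi,4r)=1$; then $E\ge\delta$ in $\Om(\xi,4r)$. We claim that there is $N$, independent of $\xi$ and $r$, such that
\begin{equation}\label{claim}
m(x)\ge2\delta(x)\quad\mbox{for some }x\in\Om(\xi,r)\mbox{ with }\delta(x)>r/N .
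\end{equation}

Suppose (\ref{claim}) fails for some $N>16$. For $r/N\le s<r$, the layer $\Om(\xi,r)\cap\{s<\delta\le2s\}$ is covered by at most $C(r/s)^{n-1}$ balls $B(x,\delta(x)/2)$ centered in it. So by (\ref{harnack})
\begin{equation}\label{slab}
\int_{\Om(\xi,r)\cap\{s<\delta\le2s\}}E^{p-1}dx\le Cr^{n-1}s^p .
\end{equation}
Let $\eta$ be a cut-off function for $B(\xi,r/2)$ in $B(\xi,r)$, and put $v:=\eta\min\{1,(N\delta/r-1)_+\}$. By lemma \ref{necI}, $u:=E^\gamma v\in W_0^{1,p}(\Om)$. By (\ref{slab}), $D(u)\le Cr^{n-1}$. Lemma \ref{reduce} (ii) then gives $H(u)\le Cr^{n-1}$, with $C$ independent of $N$.

Put $\Gamma:=\pOm\cap B(\xi,r/4)$ and $T:=\{z+s\nu(z):z\in\Gamma,\ 2r/N<s<r/4\}$. On $T$ we have $v=1$ and $E\ge\delta$, so
\[
\int_T\delta^{p-1}|\nabla w|^pdx\le CH(u)\le Cr^{n-1}.
\]
Let $W(s)$ be the mean of $w(z+s\nu(z))$ over $z\in\Gamma$, taken in its absolutely continuous version. Then $W(r/4)\ge\log(r/4)$. By (\ref{slab}) and Jensen's inequality, $W(s_1)\le\log(r/N)+C$ for some $s_1\in(2r/N,4r/N)$. Therefore
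\[
\log N-C\le\frac{C}{r^{n-1}}\int_T|\nabla w|\,dx\le\frac C{r^{n-1}}\Big(\int_T\delta^{p-1}|\nabla w|^pdx\Big)^{1/p}\Big(\int_T\frac{dx}{\delta}\Big)^{\gamma}\le C(\log N)^\gamma .
\]
Since $\gamma<1$, this is false for large $N$, and (\ref{claim}) is proved.

For $x$ as in (\ref{claim}) we have $E-\delta\ge\delta(x)/2>r/(2N)$ on $B(x,\delta(x)/2)\subset\Om(\xi,2r)$. Lemma \ref{hopf} with $\ell=1$ and $\theta=1/(2N)$ now gives
\[
\lambda(\xi,r)\ge(1+c)\lambda(\xi,4r)
\]
for all $\xi\in\pOm$ and all $r$ below a fixed threshold. Iterating this, and using that $\lambda$ is nonincreasing in $r$, we obtain (B).
\hfill$\Box$

\subsection{Arbitrary domains}

Condition (B) uses the smoothness of $\pOm$ and $A$. The next criterion needs neither. For compact $K\subset\Om$ put
\[
\capa(K):=\inf\{\|\nabla\phi\|^p:\ \phi\in C_c^{0,1}(\Om),\ 0\le\phi\le1,\ \phi=1\mbox{ on }K\}.
\]
Let $\kappa(E)$ be the least constant such that
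\[
(p-1)\int_K\frac{|\nabla E|_A^p}{E^p}dx\le\kappa(E)\capa(K)\qquad\mbox{for all compact }K\subset\Om .
\]
That $\kappa(E)$ is finite is classical [HKM, Chapter 3]. Maz'ya's theorem [M, Chapter 2] determines $C(E)$ from $\kappa(E)$ up to a factor depending on $p$. At the endpoint the correspondence is exact.

\begin{thm}\label{general}
For every weight $E$ on any domain, $\kappa(E)\le1$. Moreover $C(E)=\gamma^p$ if and only if $\kappa(E)=1$.
\end{thm}

\begin{proof}
Let $\phi$ be admissible for a nonempty $K$, so that $\nabla\phi=0$ a.e.\ on $K$. Put
\[
X:=\frac{\nabla\phi}{\|\nabla\phi\|},\qquad Y:=\frac{1_{\Om\setminus K}\,\phi\nabla w}{\|\nabla\phi\|}.
\]
By (\ref{identity}),
\begin{equation}\label{iso}
\frac{(p-1)\int_K|\nabla w|_A^p\,dx+M(\phi)}{\|\nabla\phi\|^p}=p\int_\Om\cA(Y)\cdot X\,dx-(p-1)\|Y\|^p\le p\|Y\|^{p-1}-(p-1)\|Y\|^p\le1 .
\end{equation}
Thus $\kappa(E)\le1$.

Suppose $\kappa(E)=1$. Choose $K_k$ and $\phi_k$ with $(p-1)\int_{K_k}|\nabla w|_A^p\,dx/\|\nabla\phi_k\|^p\to1$. Then (\ref{iso}) forces
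\[
\frac{M(\phi_k)}{\|\nabla\phi_k\|^p}\to0,\qquad\|Y_k\|\to1,\qquad\int_\Om\cA(Y_k)\cdot X_k\,dx\to1,
\]
and so $\|X_k-Y_k\|\to0$ by (\ref{convex}). Along a subsequence, the images of the measures $|X_k|_A^p\,dx$ under $\phi_k$ converge weakly to a probability measure $\pi$ on $[0,1]$. Apply (\ref{identity}) to $\phi_k^{1+j/p}$, divide by $\|\nabla\phi_k\|^p$ and let $k\to\infty$. This gives
\[
1+(p-1)\int s^jd\pi=(p+j)\int s^jd\pi,\qquad j=0,1,2,\dots
\]
Hence $\int s^jd\pi=\frac1{j+1}$, and $\pi$ is Lebesgue measure. For nonzero $f\in C_c^\infty(0,1)$, testing with $f(\phi_k)$ yields
\[
C(E)\le\lim_k\frac{\int_\Om|f'(\phi_k)|^p|X_k|_A^p\,dx}{\int_\Om|f(\phi_k)/\phi_k|^p|Y_k|_A^p\,dx}=\frac{\int_0^1|f'|^pds}{\int_0^1|f/s|^pds}.
\]
The infimum of the right side is the one-dimensional Hardy constant $\gamma^p$.

The converse follows from Maz'ya's bound $C(E)\ge\gamma^p/\kappa(E)$. We recall its proof, since $A$ is only measurable. Let $0\le u\in C_c^{0,1}(\Om)$. By the co-area formula the image of $|\nabla u|_A^p\,dx$ under $u$ has a density on $[0,\max u]$. Add a small positive constant to this density, call the result $\rho$, and put $s(t):=\int_0^t\rho^{-1/(p-1)}$. The function $\min\{s(u)/s(t),1\}$ shows that $\capa(\{u\ge t\})\le s(t)^{1-p}$. Let $t(s)$ be the inverse function, continued as a constant. By the layer cake formula and the one-dimensional Hardy inequality,
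\[
\frac{H(u)}{\kappa(E)}\le\frac1{p-1}\int s^{1-p}\,d(t^p)=\int_0^\infty\Big(\frac{t(s)}s\Big)^pds\le\gamma^{-p}\int_0^\infty t'(s)^pds=\gamma^{-p}\int\rho\,dt .
\]
The right side tends to $\gamma^{-p}\|\nabla u\|^p$ as the added constant tends to $0$.
\end{proof}

\subsection{The quadratic case}

For the rest of the paper we work in the setting of [C]: $p=2$, $\Om$ is bounded and smooth, and $A\in C^\infty(\Ov)$. We write $\cL_A:=\cL_{A,2}$.

With $\rho:=\delta(x)\delta(z)/|x-z|^2$, the Green function and the Poisson kernel satisfy (see [HS], [CZ], [An])
\begin{equation}\label{green}
G(x,z)\asymp\begin{cases}|x-z|^{2-n}\min(1,\rho),&n\ge3,\\ \log(1+\rho),&n=2,\end{cases}\qquad\quad P(x,z)\asymp\frac{\delta(x)}{|x-z|^n}.
\end{equation}
By the Riesz--Martin theorem, $E$ is the sum of the Green potential of $\mu$ and the Poisson integral of a measure $\beta\ge0$ on $\pOm$. The measure
\[
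\sigma:=\delta\mu+\beta
\]
on $\Ov$ is finite and nonzero. Thus $E=\int\mathcal K(\cdot,z)\,d\sigma(z)$, where $\mathcal K(x,z):=G(x,z)/\delta(z)$ for $z\in\Om$ and $\mathcal K(x,z):=P(x,z)$ for $z\in\pOm$.

\begin{thm}\label{dimension}
Condition (B) holds if and only if there are $d<n$ and $C$ such that
\begin{equation}\label{dim}
\sigma(B(\xi,r))\le C\Big(\frac rs\Big)^d\sigma(B(\xi,s)),\qquad\xi\in\pOm,\quad0<s<r .
\end{equation}
In particular, if $\cL_A(E)=0$, then $\frac14$ is optimal if and only if the boundary measure of $E$ satisfies (\ref{dim}) for no $d<n$.
\end{thm}

Dimensions of this Assouad type, for sets rather than measures, are known to govern the validity of Hardy inequalities with distance weights; see [Le].

\begin{proof}
Put
\[
k(x,z):=\frac{\delta(x)}{(\delta(x)+|x-z|)^n},\qquad\psi(\xi,r):=\frac{\sigma(B(\xi,r))}{r^n},
\]
and
\[
\Lambda(\xi,r):=\int\frac{d\sigma(z)}{\max(r,|z-\xi|)^n}=n\int_r^\infty\psi(\xi,s)\frac{ds}s .
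\]
By (\ref{green}), the mean of $\mathcal K(\cdot,z)$ over $B(x,\delta(x)/2)$ is comparable to $k(x,z)$. Indeed the comparison holds pointwise if $|x-z|\ge\frac34\delta(x)$, and otherwise both quantities are comparable to $\delta(x)^{1-n}$. So by (\ref{harnack}), if $\xi$ is a nearest boundary point of $x$, then
\begin{equation}\label{mLambda}
m(x)\asymp\int k(x,z)\,d\sigma(z)\asymp\delta(x)\Lambda(\xi,\delta(x)).
\end{equation}
In particular $E\ge m\ge c\delta$.

With (\ref{lambda}) this gives $\lambda\asymp\Lambda$ for $r\le r_0$. For $r_0\le r\le\diam\Om$ both are bounded above and away from zero, and for larger $r$ we have $\Lambda=\sigma(\Ov)r^{-n}$. Hence (B) holds if and only if, for some $\alpha>0$,
\begin{equation}\label{decay}
\Lambda(\xi,r)\le C(s/r)^\alpha\Lambda(\xi,s),\qquad\xi\in\pOm,\quad 0<s<r .
\end{equation}
Condition (\ref{dim}) is the same estimate for $\psi$, with $\alpha=n-d$, and it implies (\ref{decay}) by integration. Conversely, (\ref{decay}) gives $\theta\in(0,1)$ with $\Lambda(\xi,\theta r)\ge2\Lambda(\xi,r)$. Then
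\[
\psi(\xi,r)\le\Lambda(\xi,r)\le\Lambda(\xi,\theta r)-\Lambda(\xi,r)\le\theta^{-n}\psi(\xi,r),
\]
so $\psi$ satisfies (\ref{decay}) too. The last statement follows from theorem \ref{main}, since (I) is trivial when $\mu=0$.
\end{proof}

\subsection{Improvements}

For $p=2$, (\ref{identity}) shows that the difference of the two sides of (\ref{extra}) is exactly $D(u)$. We say that (\ref{extra}) \emph{can be improved} if there is a nonzero Radon measure $\tau\ge0$ on $\Om$ such that
\begin{equation}\label{potential}
D(u)\ge\int_\Om u^2d\tau,\qquad u\in C_c^\infty(\Om).
\end{equation}
If it cannot be improved, then $\frac14$ is optimal by lemma \ref{reduce} (ii). The constant $\frac12$ is then optimal as well, provided $E^{-1}\mu\ne0$.

\begin{thm}\label{improve}
Let $E$ be a weight on $\Om$. The following are equivalent:\\
(i)\quad Inequality (\ref{extra}) can be improved.\\
(ii)\quad There is $h>0$ with $\cL_A(h)=0$ in $\Om$ and $\displaystyle\int_\Om\frac{h^2}{E}\,dx<\infty$.
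\end{thm}

It is not enough to try $h=1$. If $E$ is a Poisson kernel, then $\int_\Om dx/E=\infty$, but $h=E$ satisfies (ii).

In abstract terms, (i) is the transience of the form $\int E|\nabla v|_A^2dx$ (compare [TU]), and transience can be proved by exhibiting a flow of finite energy [Ly]. The content of the theorem is that one explicit family of flows always suffices. To show this we use Frostman's equilibrium argument and a Schur test.

\begin{proof}
(ii) $\Rightarrow$ (i).\quad Let $\cL_A(g)=1$ in $\Om$ with $g=0$ on $\pOm$, and put $J:=A(g\nabla h-h\nabla g)$. Then $\dv J=h$. Since $g\le C\delta$, $|\nabla g|\le C$ and $|\nabla h|\le Ch/\delta$, we have $|J|\le Ch$. For $u\in C_c^\infty(\Om)$ it follows that
\[
\int_\Om|v|h\,dx=-\int_\Om J\cdot\nabla|v|\,dx\le C\Big(\int_\Om\frac{h^2}Edx\Big)^{1/2}D(u)^{1/2}.
\]
On $U=\{\delta>r_0/2\}$ both $h$ and $E$ are bounded away from zero. So Poincar\'e's inequality gives
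\begin{equation}\label{inside}
\int_Uv^2dx\le CD(u).
\end{equation}
This is (\ref{potential}) with $d\tau=c1_UE^{-1}dx$.

(i) $\Rightarrow$ (ii).\quad Assume that (ii) fails. We construct compactly supported functions $v_j\to1$ with $\int E|\nabla v_j|^2dx\to0$.

\emph{Step 1: a kernel estimate.} Let $f\ge0$ be bounded with compact support in $\Om$. Put $F(y):=\int_\Om f(x)k(x,y)\,dx$, which is Lipschitz on $\Ov$. We claim that
\begin{equation}\label{schur}
\int_\Om E|\nabla F|^2dy\le C\int_\Om f^2m\,dx .
\end{equation}

From (\ref{green}) we have $\mathcal K(y,z)\le C\min(\delta(y),|y-z|)\,|y-z|^{-n}$. So for $y\in\Om(\xi,R)$,
\[
\mathcal K(y,z)\,\delta(y)^{-1/2}\le C\min(R,|y-z|)^{1/2}|y-z|^{-n}.
\]
Integrate in $y$, treating $|z-\xi|\le2R$ and $|z-\xi|>2R$ separately, and then integrate against $\sigma$. This gives
\[
\int_{\Om(\xi,R)}E\,\delta^{-1/2}dy\le CR^{n+1/2}\Lambda(\xi,R).
\]
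Write $Q(x,y):=(\delta(x)+|x-y|)^{-n-1}$. Let $\xi$ be a nearest boundary point of $x$ and put $R_i:=2^i\delta(x)$. Since $\Lambda$ is nonincreasing in $R$, (\ref{mLambda}) gives
\begin{equation}\label{schur2}
\int_\Om E(y)\delta(y)^{-1/2}Q(x,y)\,dy\le C\sum_{i\ge0}R_i^{-1/2}\Lambda(\xi,R_i)\le Cm(x)\delta(x)^{-3/2}.
\end{equation}
Also $\int_\Om\delta(x)^{1/2}Q(x,y)\,dx\le C\int_{\IR^n}(\delta(y)+|x-y|)^{-n-1/2}dx\le C\delta(y)^{-1/2}$. As $|\nabla_yk|\le n\delta(x)Q$, the Cauchy--Schwarz inequality yields
\[
|\nabla F(y)|^2\le C\delta(y)^{-1/2}\int_\Om f(x)^2\delta(x)^{3/2}Q(x,y)\,dx .
\]
Multiplying by $E(y)$, integrating and using (\ref{schur2}) proves (\ref{schur}).

\emph{Step 2: the choice of $f$.} For a probability measure $\pi$ on $\pOm$ put
\[
k\pi(x):=\int k(x,z)\,d\pi(z),\qquad e_j(\pi):=\int_{\{\delta>1/j\}}\frac{(k\pi)^2}{m}dx .
\]
By (\ref{green}), $k\pi$ is comparable to the Poisson integral of $\pi$. Since $m\le E$ and (ii) fails, $e_j(\pi)\nearrow\infty$ for every $\pi$. Each $e_j$ is continuous on the weak$^*$ compact set of probability measures. So it has a minimizer $\pi_j$, and $a_j:=e_j(\pi_j)\to\infty$ by Dini's theorem.

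For large $j$ let $f_j:=1_{\{\delta>1/j\}}\,k\pi_j/(a_jm)$, and let $F_j$ be the corresponding function of step 1. Then $\int f_j^2m\,dx=1/a_j$. The derivative of $e_j$ at $\pi_j$, along the segment towards the Dirac mass at $z\in\pOm$, equals $2a_j(F_j(z)-1)$. It is nonnegative, so $F_j\ge1$ on $\pOm$.

For $y\in\Om$ we have $k(x,y)\le\delta(x)\delta(y)^{-n}$. Since $m\ge c\delta$, the Cauchy--Schwarz inequality gives $F_j(y)\le Ca_j^{-1/2}\delta(y)^{-n}\to0$. Hence $v_j:=(1-2F_j)_+$ belongs to $C_c^{0,1}(\Om)$ and tends to $1$ pointwise. By (\ref{schur}), $\int E|\nabla v_j|^2dx\le C/a_j$.

\emph{Step 3: conclusion.} Suppose $\tau\ge0$ satisfies (\ref{potential}). Since $D(u)\le\|\nabla u\|^2$, the measure $\tau$ vanishes on sets of capacity zero, in particular on $\{E=\infty\}$, and (\ref{potential}) extends to $H_0^1(\Om)$. The function $\sqrt E$ need not lie in $H^1_{loc}$, so for large $T$ we take
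\[
u:=\sqrt E\,v_j\min\Big\{1,\Big(2-\frac{\log E}{\log T}\Big)_+\Big\}\in H_0^1(\Om).
\]
Then
\[
\int_\Om u^2d\tau\le D(u)\le\frac C{a_j}+\frac{C}{\log^2T}\int_{\supp v_j\cap\{T<E<T^2\}}\frac{|\nabla E|^2}{E}dx .
\]
For fixed $j$ the last integral is $O(\log T)$ by lemma \ref{level}. Letting $T\to\infty$ and then $j\to\infty$, Fatou's lemma gives $\int_{\{E<\infty\}}E\,d\tau=0$. So $\tau=0$, and (i) fails.
\end{proof}

Part (i) of the following corollary contains the case $E\in H_0^1(\Om)$, $\mu(\Om)<\infty$ of Cowan's theorem. Part (ii) settles both constants for weights that are smooth up to the boundary.

\begin{cor}\label{cor}
(i)\quad Inequality (\ref{extra}) cannot be improved if
\[
\int_0^{r_0}\Big(\int_{\{\delta=s\}}E\,dS\Big)^{-1}ds=\infty .
\]
This holds for the Green potential of any finite measure.\\
(ii)\quad Let $E\in C^2(\Ov)$ be a weight. Then $\frac14$ is optimal in (\ref{hardy}) if and only if $E$ vanishes somewhere on $\pOm$. With $\frac14$ fixed, $\frac12$ is optimal in (\ref{extra}) if and only if $E$ vanishes everywhere on $\pOm$.
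\end{cor}

\begin{proof}
(i)\quad By (\ref{green}), $\int_{\{\delta=s\}}P(\cdot,z)\,dS\ge c$ and $\int_{\{\delta=s\}}G(\cdot,z)\,dS\le Cs$, uniformly in $z$. A positive solution $h$ is a Poisson integral, so by the Cauchy--Schwarz inequality
\[
\int_{\{\delta=s\}}\frac{h^2}E\,dS\ge c_h\Big(\int_{\{\delta=s\}}E\,dS\Big)^{-1}.
\]
Both statements now follow from theorem \ref{improve}.

(ii)\quad The first statement is example 1. If $E=0$ on $\pOm$, then $\mu\ne0$ and $E\le C\delta$, so $\frac12$ is optimal by (i).

Otherwise let $h$ solve $\cL_A(h)=0$ with $h=E$ on $\pOm$. Then $0<h\le E$, so $h^2/E$ is integrable and (\ref{inside}) holds. Let $\chi$ be a cut-off function equal to $1$ on $[0,r_0/2]$ and to $0$ beyond $r_0$. Apply the inequality $\int_0^\infty\phi^2ds\le4\int_0^\infty s^2(\phi')^2ds$ to $\chi(\delta)v$ along the normals. Together with (\ref{inside}) and $\delta^2\le CE$, this gives $\int_\Om v^2dx\le CD(u)$. Since $\mu$ has a bounded density, $M\le CD$, and $\frac12$ can be increased.
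\end{proof}

\begin{remark}
Two questions about (\ref{extra}) are left open. We have proved theorem \ref{improve} only for $p=2$. Also, for general weights for which (\ref{extra}) can be improved, we have no explicit test for the optimality of the second constant by itself.
\end{remark}

\end{document}
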